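# The Leray–Serre spectral sequence in symplectic homology over an arbitrary closed base

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

### Setting

Let $(B^{2n},\beta)$ be a closed connected symplectic manifold. Let $\pi:E\to B$ be a bundle with compact connected fibre $F$, and let $\Omega$ be a closed 2-form that is nondegenerate on the fibres. As in [O, Definition 2.1(1),(2)], we assume:

* near $\partial E$ there is an outward vertical vector field $Z$ with $L_Z\Omega=\Omega$;
* the distribution $\mathrm{Hor}=(\ker\pi_*)^{\perp_\Omega}$ is tangent to $\partial E$.

Then $E$ has a completion $\widehat E$ with radial coordinate $r$, and $\partial E=\{r=1\}$. On the collar, $dr$ and $\Theta=\iota_Z\Omega$ vanish on $\mathrm{Hor}$. Parallel transport preserves the restrictions of $\Omega$, $r$ and $\Theta$ to the fibres.

Fix a $\beta$-compatible $J_B$. Let $\hbar\in(0,\infty]$ be the least area of a nonconstant $J_B$-holomorphic sphere. Fix $c\in(0,1/3)$ and put $\omega=\pi^*\beta+\epsilon\Omega$, with $\epsilon>0$ so small that
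$$|\epsilon\Omega(\xi,\xi')|\le c\,|\pi_*\xi|\,|\pi_*\xi'|\qquad\text{for horizontal }\xi,\xi'\text{ on }M:=E\cup\{1\le r\le3\}.\tag{1}$$

We use three terms.

* A symplectic manifold is *monotone* if $[\omega]=\tau c_1$ on $\pi_2$ for some $\tau\ge0$. This includes the aspherical case.
* $E$ is *negative* if $\Omega(\xi,\widetilde J_B\xi)\ge0$ for horizontal $\xi$ near $\partial E$. A tilde denotes horizontal lift.
* $E$ is *exact* if $\Theta$ extends to a global primitive of $\Omega$. Negative vector bundles are exact in this sense.

For an interval $I$, let $SH^I(E)$ be symplectic homology in the action window $I$. Let $\mathcal S^I$ be the local system on $B$ formed by the groups $SH^I(F_z,\epsilon\Omega)$. Both are generated by orbits with capping discs in $\widehat E$. Sections 4 and 5 give the definitions.

### What was known

Oancea [O, Theorem A] constructed a spectral sequence $H_*(B;\mathcal S^I)\Rightarrow SH^I(E)$, stated in dual form. He assumes that **$B$ is symplectically aspherical and $E$ is negative and monotone**. He deduces vanishing theorems and cases of the Weinstein conjecture, and leaves even monotone bases open.

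The later results I know for non-aspherical bases concern linear fibres or circle actions.

* Ritter [R] computed symplectic cohomology of negative line bundles as a quotient of quantum cohomology. It is nonzero for $\mathcal O(-1)\to\mathbb{CP}^n$. Ritter and Živanović extended this method to manifolds with $\mathbb C^*$-actions.
* Albers–Kang [AK] and Venkatesh [Ve] proved radius-dependent vanishing results in negative line bundles.
* Usher [U] used Floer homology in short windows for small disc bundles over general bases.

Hutchings [H] constructed spectral sequences for Floer homology of families, which is a different object from Floer homology of the total space. I know of no extension of Theorem A to non-aspherical bases with general fibres. This survey is from memory.

### What is new

**Theorem 1.** *Let $B$ be any closed symplectic manifold, and let $F$ be monotone. Let $I$ be any interval of length $|I|<(1-3c)\hbar$. Over any coefficient ring, $SH^I(E)$ is defined without virtual techniques, and there is a spectral sequence*
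$$E^2_{p,q}=H_p(B;\mathcal S^I_q)\ \Longrightarrow\ SH^I_{p+q-n}(E),$$
*compatible with truncation maps. If $\hbar=\infty$ and $E$ is monotone, $I$ may also be unbounded.*

An aspherical base has $\hbar=\infty$, so dualizing over a field recovers the spectral sequence of Theorem A. Theorem 1 removes asphericity and negativity, and it weakens monotonicity of $E$ to monotonicity of $F$.

The bound (1) on $\epsilon$ does not depend on $I$. In the units of $(F,\Omega)$, the permitted length is $(1-3c)\hbar/\epsilon$. So every bounded window of the fibre is covered once $\epsilon$ is small.

Some restriction on $I$ is necessary. For $\mathcal O(-1)\to\mathbb{CP}^n$ we have $\mathcal S^{\mathbb R}=0$, whereas $SH^{\mathbb R}(E)\ne0$ by [R].

The next theorem has no energy cutoff and includes the quantum contributions of the base. If $E$ is exact, define the *weight* of a capped orbit in a fibre to be the $\beta$-area of its projected cap.

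**Theorem 2.** *Let $E$ be negative, exact and monotone, and let $\lambda>0$ not be a Reeb period. Let $HF^\lambda(E)$ be the full Floer homology of a Hamiltonian of slope $\lambda$, and let $\mathcal S^\lambda$ be the corresponding local system of the fibres. There are two successive convergent spectral sequences*
$$H_p(B;\mathcal S^\lambda_q)\Longrightarrow V_{p+q-n},\qquad V_*\Longrightarrow HF^\lambda_*(E).$$
*The differentials of the first preserve weight. Those of the second lower it by at least $\hbar$.*

Ritter's example shows that this also fails for $\lambda=\infty$.

For the application, recall the following fact (see [GS], where it is credited to Irie). If a Liouville domain has $SH(F)=0$ over a field, then there is $e>0$ such that $SH^I(F)\to SH^{I+e}(F)$ vanishes for all $I$, in all free homotopy classes. Indeed, this map is multiplication by the unit, and the unit dies at finite action.

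**Corollary 3.** *Let $E$ be exact with $SH(F,\Omega)=0$ over a field. Put $\sigma=(2n+1)e\epsilon$. For all small $\epsilon$:*

1. *The map $SH^I(E)\to SH^{I+\sigma}(E)$ vanishes if $|I|<(1-3c)\hbar$. If $E$ is negative and monotone, it vanishes for all bounded $I=[a,b)$, and so $\varinjlim_b\varprojlim_aSH^{[a,b)}(E)=0$.*
2. *If $E$ is negative and $\beta(\pi_2B)$ is discrete, the $\pi_1$-sensitive Hofer–Zehnder capacity of $\operatorname{int}E$ is at most $\sigma$. In particular, every closed contact type hypersurface in $\operatorname{int}E$ carries a closed characteristic.*

Finiteness of the capacity was known for small disc bundles (G. Lu) and for stably displaceable sets (Schlenk).

**Method.** Near a radial Hamiltonian, a Floer cylinder of bounded energy either has base area at least $\hbar$ or projects to a family of tiny loops. Cylinders of the second kind form a Floer theory of their own, and computing it needs no transversality for those of the first kind. The pseudo-gradient equation and inequality (6) below are ideas from [O]. The complex we arrive at is a family complex as in [H]. Working below a bubbling threshold goes back at least to Chekanov.

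## 2. Conventions and standard input

From now on we write $\Omega,\Theta$ for $\epsilon\Omega,\epsilon\Theta$. We set $\omega(\cdot,X_H)=dH$ and
$$\mathcal A_H(x,\bar x)=\int\bar x^*\omega-\int H_t(x)\,dt.$$
Caps of equal $\omega$-area are identified. Degrees are Conley–Zehnder indices modulo $2c_1(\ker\omega|_{\pi_2E})$. We study the equation
$$u_s+J(u_t-X)=0,\qquad \mathcal E(u)=\iint\omega(u_s,Ju_s)\,ds\,dt,\tag{2}$$
on $\mathbb R\times S^1$, with $J$ tame. The input is at $s=+\infty$.

We use the following standard analysis [F, FH, FHS, HS, MS].

* Solutions of bounded energy in a compact set subconverge on compact domains to a solution with trees of sphere bubbles. Images and homology classes converge as well.
* Suppose the periodic orbits are nondegenerate and the asymptotic operators have no imaginary eigenvalues. Then exponential convergence, Fredholm theory, compactness up to breaking and bubbling, gluing, and coherent orientations hold.
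* Suppose also that the moduli spaces are regular, that all possible bubbles have $c_1>0$, and that $J_t$-spheres with $c_1=1$ miss the points $x(t)$ of the periodic orbits. The last condition is generic. Then moduli spaces of dimension at most one have no bubbling, and they give the usual differentials, continuation maps and chain homotopies.

As in [O, §4.2], these facts do not require $X$ to be Hamiltonian once energy is bounded.

Call $J$ *split* if $J=J^v\oplus\widetilde J_B$, with $J^v$ compatible with $\Omega$ on the fibres. By (1), on $M$ we then have
$$\omega(\xi,J\xi)\ge\Omega(\xi^v,J\xi^v)+(1-c)|\pi_*\xi|^2.\tag{3}$$
Fix a split $J_0$ that is $Z$-invariant and satisfies $dr\circ J_0=-\Theta$ on $\{r\ge1\}$. In that region, a solution with $J=J_0$ and $X=\lambda(s)X_r$ satisfies
$$\Delta(r\circ u)=\Omega(u_s,J_0u_s)-\lambda'(s)\,r\circ u.\tag{4}$$
So if $\lambda'\le0$, the maximum principle holds for solutions contained in a fibre. It holds for all solutions if $E$ is negative.

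## 3. Perturbations and the action estimate

A *profile* is a function $h$ on $\widehat E$ with these properties: it depends only on $r$ on the collar, it is constant further inside, and it is affine for $r\ge1$ with positive slope that is not a Reeb period. The field $X_h$ is vertical, and its 1-periodic orbits lie in $\operatorname{int}E$.

Fix a Morse function $f$ on $B$ that is Morse–Smale for the metric $\beta(\cdot,J_B\cdot)$.

A *datum* for $h$ is a $t$-periodic triple $D=(H,X,J)$ on $M$ that is $C^\infty$-close to $(h,X_h,J_0)$, has nondegenerate 1-periodic orbits, and is of one of two kinds.

* **Hamiltonian:** $X=X_H$, and $(H,J)=(h,J_0)$ for $r\ge2$.
* **Split:** $J$ is split, $\phi=\delta f$ with $\delta>0$ small, and
$$H=G-\phi\circ\pi,\qquad X=X_G^v-\widetilde{X_\phi},\qquad \big|dG|_{\mathrm{Hor}}\big|\le c\,|d\phi|.\tag{5}$$
Here $X_G^v$ is the fibrewise Hamiltonian field, and $(G,J)=(h,J_0)$ for $r\ge2$.

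For small $\delta$, every loop $y$ in $B$ satisfies
$$\|\dot y+X_\phi(y)\|_{L^2}\ge\|X_\phi(y)\|_{L^2}.\tag{6}$$
To see this, embed $B$ in Euclidean space and extend the 1-form $\langle X_f,\cdot\rangle$ with Lipschitz coefficients. Subtracting its value at $y(0)$ does not change its integral over $y$. Hence $|\int\langle X_f,\dot y\rangle dt|\le C\|\dot y\|_{L^2}^2$. Expanding the square gives (6) when $2C\delta\le1$.

By (6), the orbits of a split datum lie over critical points of $f$.

**Split data exist arbitrarily close to $(h,X_h,J_0)$.** First choose $\delta$. On each critical fibre $\widehat F_z$, choose a small $g_z$ supported in $\{r<2\}$ that makes $h+g_z$ nondegenerate. Extend $g_z$ by radial parallel transport, multiply by a fixed cutoff on $B$, and add the results to $h$ to obtain $G$. The horizontal derivative of $G$ vanishes on the critical fibres, so it is bounded by $C\max_z\|g_z\|_{C^2}|df|$. For small $g_z$, (5) therefore holds with $c/2$ in place of $c$.

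**The asymptotic operators have no imaginary eigenvalues.** For split data they are block triangular, with invertible self-adjoint diagonal blocks from the fibre and the base. Scaling the off-diagonal block to zero defines indices and orientation lines.

For Hamiltonian data, an eigenvector $\xi$ with eigenvalue $i\mu$ satisfies
$$d^2\mathcal A_H(\bar\xi,\xi)=-i\mu\int\omega(\bar\xi,J\xi)\,dt.$$
The left side is real, and the integral has positive real part. Thus $\mu=0$, which nondegeneracy excludes.

**Continuation equations.** Fix a nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[1,\infty)$. For profiles $h<h'<h''$, the *model equations* are the equations (2) with $J_0$ and Hamiltonian
$$h^s=h+\chi(s-R)(h'-h)+\chi(s+R)(h''-h'),\qquad R\ge0,$$
together with all their translates and limits. This family is compact in $C^\infty_{loc}$. It includes the stationary and one-step equations.

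A *perturbed equation* is a family $(H_s,X_s,J_s)$ that is $C^\infty$-close to a model, uniformly in $s$. We require it to equal a datum on each component of the complement of the transition intervals. These intervals have total length at most 4.

**Lemma 4.** *For sufficiently small perturbations, every finite-energy solution in $M$, with compatibly capped limits $x_\pm$, satisfies*
$$\kappa\,\mathcal E(u)\le\mathcal A(x_+)-\mathcal A(x_-),\qquad\kappa=\frac{1-3c}{1-c}.$$

*Proof.* Put $\theta=\omega(\cdot,X)-dH$ and $v=\pi u$. Then
$$\frac d{ds}\mathcal A_{H_s}(u(s))=\int\big(\omega(u_s,Ju_s)+\theta(u_s)-\partial_sH\big)\,dt.$$
For a Hamiltonian datum, $\theta=0$. For a split datum,
$$\theta(\xi)=-\Omega(\xi^h,\widetilde{X_\phi})-dG(\xi^h),$$
so $|\theta(u_s)|\le2c|d\phi||v_s|$ by (1) and (5). Since $|v_s|=|v_t+X_\phi|$, inequalities (6) and (3) give
$$\int|\theta(u_s)|\,dt\le2c\int|v_s|^2dt\le(1-\kappa)\int\omega(u_s,Ju_s)\,dt.$$
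This handles the stationary parts.

On the transition intervals, $\theta$ is uniformly small and
$$|\theta(u_s)|\le(1-\kappa)\,\omega(u_s,Ju_s)+C|\theta|^2.$$
A step from $h$ to $h'$ contributes at least $\min_M(h'-h)>0$ to $-\iint\partial_sH$, up to an arbitrarily small error. This absorbs the integral of $C|\theta|^2$. ∎

## 4. Thin solutions

The periodic orbits of a datum project to tiny loops in $B$. Closing the ends of $\pi u$ by small discs therefore defines a class $A(u)\in H_2(B;\mathbb Z)$.

**Lemma 5.** *Fix $h<h'<h''$ and $L,\eta>0$. For sufficiently small perturbations, every solution $u$ in $M$ with $\mathcal E(u)\le L$ satisfies one of the following:*

* *(a) $\beta(A(u))\ge\hbar$ and $\mathcal E(u)\ge(1-c)\hbar-\eta$;*
* *(b) $A(u)=0$ and $u$ lies in $\{r<2\}$.*

*Likewise, every nonconstant $J_{s,t}$-sphere in $M$ of area at most $L$ either has base area at least $\hbar$, or has base area zero, lies in $\{r<2\}$, and has $c_1>0$.*

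*Proof.* Let $u_i$ be solutions of energy at most $L$ for perturbations tending to zero. It suffices to show that (a) or (b) holds along a subsequence.

Any sequence of translates of the $u_i$ subconverges to a connected configuration, consisting of a finite-energy model solution and $J_0$-spheres. The model vector field is vertical, so every component projects to a $J_B$-holomorphic map. The projected cylinder has finite energy by (3), so it extends to a sphere. There are two possibilities.

* Some projection is nonconstant. Then the configuration has base area at least $\hbar$ and energy at least $(1-c)\hbar$. Call it *large*.
* The configuration lies in one fibre. The ends of its cylinder accumulate on periodic orbits in $\operatorname{int}E$. By the maximum principle in that fibre, the whole configuration lies in $E$.

Consider collections of sequences $s_i^1,\dots,s_i^m$, with mutual distances tending to infinity, along which the translates have large limits. We have $m(1-c)\hbar\le L$ whenever $m\geq 1$. Choose a subsequence and a collection for which $m$ is maximal among all subsequences.

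Suppose $m=0$. Then every limit of translates lies in a single fibre of $E$. So $u_i$ eventually lies in $\{r<2\}$, and the diameters of the loops $\pi u_i(s,\cdot)$ tend to zero uniformly in $s$. Contracting each loop along short geodesics to $\pi u_i(s,0)$ shows that $A(u_i)=0$. This is (b).

Suppose $m\ge1$. For $T$ large, and then $i$ large, all loops $\pi u_i(s,\cdot)$ with $\min_j|s-s_i^j|\ge T$ have diameter below the convexity radius. Otherwise we could extract one more large limit, contradicting maximality. By the same contraction, these parts of the cylinder contribute nothing to $A(u_i)$. Thus $A(u_i)$ is the sum of the projected classes of the $m$ large configurations. This gives the area bound in (a). The energy bound follows from lower semicontinuity.

For spheres, apply Gromov compactness in the same way. A nonconstant stable map in a fibre has $c_1>0$ because $F$ is monotone. ∎

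Call a solution *thin* if $A(u)=0$. Let $C^I(D)$ be generated by the capped orbits of $D$ with action in $I$.

**Proposition 6.** *Assume $I$ is bounded or $E$ is monotone. For generic, sufficiently small perturbations, counting thin solutions defines a differential on $C^I(D)$, with homology $V^I(D)$. For data $D,D',D''$ of either kind belonging to $h<h'<h''$, it also defines continuation maps. These are independent of the homotopy, and the composite*
$$V^I(D)\to V^I(D')\to V^I(D'')$$
*is the continuation map from $D$ to $D''$.*

*Proof.* If $I$ is bounded, Lemma 4 bounds all relevant energies by $L=|I|/\kappa$.

If $E$ is monotone, then $\mathcal A-\frac\tau2\mu_{CZ}$ is independent of the cap. It is uniformly bounded on the orbits of all data near the given profiles, since these orbits have uniformly bounded caps and linearized flows. So Lemma 4 again gives a uniform energy bound $L$, for solutions of index at most 2.

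Apply Lemma 5 with this $L$. In a limit of thin solutions, the base areas of the cylinders and bubbles sum to zero. Each of these areas is either zero or at least $\hbar$, so all are zero. Hence all cylinders are thin, all bubbles have $c_1>0$, and everything stays away from $\partial M$. Conversely, gluing thin solutions gives thin solutions.

For Hamiltonian data, regularity follows from a generic choice of $J$ in $\{r<2\}$. For $s$-dependent equations, it follows from generic perturbations on the transition intervals. For split data, it is proved in Lemma 8 below.

By Lemma 4, all counts respect the action filtration. The usual identities now follow from Section 2. For the composition rule, let $R$ run from $\infty$ to $0$ in the model equations. ∎

Now let $h_1<h_2<\cdots$ be profiles. Choose data $D_\nu$ so close to them that the preceding results hold for each three consecutive profiles. This imposes finitely many conditions on each $D_\nu$. Put
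$$V^I=\varinjlim_\nu V^I(D_\nu).$$
If $(D'_\nu)$ is another choice, Proposition 6 shows that the maps $V^I(D_\nu)\to V^I(D'_{\nu+1})$ and $V^I(D'_\nu)\to V^I(D_{\nu+1})$ induce inverse isomorphisms on the limits. In particular, **Hamiltonian data and split data give the same group $V^I$.**

By taking $L\to\infty$ and $\eta\to0$ as $\nu\to\infty$, we can use one sequence of data for all windows, each for large $\nu$.

**The group $SH^I(E)$.** Call $(h_\nu)$ *cofinal* if $h_\nu<0$ on $E$, $h_\nu\to0$ uniformly on $E$, and the slopes tend to infinity. For such a sequence, define $SH^I(E)$ as the direct limit of the Floer homologies of Hamiltonian data, counting *all* solutions in $M$.

If $|I|<(1-3c)\hbar$, then $\mathcal E(u)\le|I|/\kappa<(1-c)\hbar$. This excludes alternative (a) of Lemma 5 for small $\eta$. Alternative (a) is also excluded when $\hbar=\infty$. So under the hypotheses of Theorem 1, every relevant solution is thin. The definition therefore makes sense, and
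$$SH^I(E)=V^I.\tag{7}$$
Interleaving two cofinal sequences shows that this group does not depend on the sequence. We regard $J_0$ as fixed.

If $E$ is negative, extend the data to $\widehat E$ by $(h_\nu,J_0)$. By (4), all solutions in $\widehat E$ lie in $M$. So in the setting of [O], this is the group defined there, up to duality and sign conventions.

## 5. The local system

Fix profiles $h_1<h_2<\cdots$ and $I$ as in Proposition 6. For $z\in B$, put
$$\mathcal S_z=\varinjlim_K HF^I(\widehat F_z,K).$$
Here $K$ runs over the nondegenerate Hamiltonians that are affine for $r\ge2$ and satisfy $K<h_\nu$ for some $\nu$. Orbits carry caps in $\widehat E$. The degree of a capped orbit is its vertical Conley–Zehnder index plus $2\langle c_1(TB),\pi\bar x\rangle$.

For a cofinal sequence, $\mathcal S_z$ is the symplectic homology of the fibre, and we write $\mathcal S^I$.

Parallel transport $\psi$ along a path in $B$ preserves every $h_\nu$. We transport a cap by attaching the cylinder swept out by its boundary loop. The form $\omega$ vanishes on this cylinder, since one tangent direction is horizontal and the other vertical. So transport preserves action, and it induces an isomorphism of the groups $\mathcal S_z$. These isomorphisms are compatible with concatenation.

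A homotopy of paths with fixed endpoints gives a family $\psi_a$, $a\in[0,1]$. Given $K<h_\nu$, choose an admissible $K'>h_\nu$ on the target fibre. Choose a family of monotone homotopies from $(\psi_a)_*(K,J)$ to $(K',J')$. The input complexes are all identified by $\psi_a$, with the same actions. The parametrized moduli space therefore gives a filtered chain homotopy between the maps for $a=0$ and $a=1$. Thus $\mathcal S$ is a local system.

## 6. The spectral sequence

Connect split data by *split homotopies*. These have split $J_s$ and $X_s=X^v_{G_s}-\widetilde{X_{\phi_s}}$, where $G_s$ and $\phi_s=\delta(s)f$ are interpolated using $\chi$. The projection $v=\pi u$ of a solution then satisfies
$$v_s+J_Bv_t=\operatorname{grad}\phi_s(v).\tag{8}$$

**Lemma 7.** *If $\phi_s$ is sufficiently small and $u$ is thin, then $v$ is independent of $t$. The linearization $D^B$ of (8) is the direct sum of the linearized gradient equation and an invertible operator.*

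*Proof.* Since $\int v^*\beta=0$, we have
$$\iint|v_s|^2=\phi_+(v(+\infty))-\phi_-(v(-\infty))-\iint\partial_s\phi_s.$$
This tends to zero with $\phi_s$. So no bubbling occurs as $\phi_s\to0$, and all limits of translates are constant. We may therefore assume that $|dv|$ and $\|\phi_s\|_{C^2}$ are bounded by an arbitrarily small number $\eta$.

Let $\nabla$ be a Hermitian connection on $TB$, and put $\xi=v_t$. This section decays exponentially. Differentiating (8) in $t$ gives
$$|\nabla_s\xi+J_B\nabla_t\xi|\le C\eta|\xi|.$$
Integrate by parts over the cylinder. The curvature term is bounded by $C\eta^2\|\xi\|^2$, so
$$\|\nabla_s\xi\|^2+\|\nabla_t\xi\|^2\le C\eta^2\|\xi\|^2.$$
Embed $B$ isometrically in Euclidean space. There $\xi=v_t$ has mean zero on each circle, so Wirtinger's inequality gives
$$2\pi\|\xi\|\le\|\partial_t\xi\|\le\|\nabla_t\xi\|+C\eta\|\xi\|\le C'\eta\|\xi\|.$$
Hence $\xi=0$ for small $\eta$.

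Now $D^B=\nabla_s+J_B\partial_t+O(\eta)$ has coefficients independent of $t$. It therefore preserves the splitting into $t$-independent sections and sections of mean zero. On the first summand it is the linearized gradient equation. On the second, Fourier expansion shows that $\nabla_s+J_B\partial_t$ has an inverse of $L^2$-norm at most $1/2\pi$. So $D^B$ is invertible there. ∎

Thus a thin solution lies over a gradient line $\gamma$. Trivialize $\gamma^*\widehat E$ by parallel transport. Equation (2) becomes the fibre continuation equation
$$w_s+J^v_{\gamma(s)}\big(w_t-X_{G|F_{\gamma(s)}}\big)=0,\tag{9}$$
whose coefficients converge exponentially at both ends. Let $D^v$ be its linearization. The full linearization $D_u$ is block triangular, with diagonal blocks $D^v$ and $D^B$.

**Lemma 8.** *For generic split data and split homotopies, all thin solutions of energy at most $L$ are regular.*

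*Proof.* The operator $D^B$ is onto, by Lemma 7 and the Morse–Smale condition.

Choose $J^v$ generically on the critical fibres. Then $D^v$ is onto for the solutions of the stationary equation in these fibres, and the spheres with $c_1=1$ miss the periodic orbits.

For nonconstant $\gamma$, perturb $G$ in $\{r<2\}$, over the complement of small disjoint balls around the critical points. Small perturbations of this kind preserve (5) and (8).

Let $\zeta\ne0$ annihilate the image of $D^v$. By unique continuation, $\zeta(s_0,t_0)\neq0$ at some point with $\gamma(s_0)$ outside the closed balls. By Lemma 5, $u(s_0,t_0)$ lies in $\{r<2\}$. Choose a function $g_0$ supported in $\{r<2\}$ with $\langle JX^v_{g_0},\zeta\rangle>0$ at this point. Multiply $g_0$ by bump functions of $t$ near $t_0$ and of the base point near $\gamma(s_0)$.

Since $f$ is strictly increasing along $\gamma$, the resulting variation of (9) is supported near $(s_0,t_0)$. It therefore pairs nontrivially with $\zeta$. So the universal vertical operator is onto, and hence so is the universal full operator. The Sard–Smale theorem gives the claim.

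For homotopies, use the same argument with a bump function of $s$ supported where $\chi'<0$. ∎

**Proposition 9.** *There is a spectral sequence $E^2_{p,q}=H_p(B;\mathcal S_q)\Rightarrow V^I_{p+q-n}$, compatible with truncation maps.*

*Proof.* Compute $V^I$ with split data $D_\nu$. Filter $C^I(D_\nu)$ by the Morse index $p\in[0,2n]$ of the critical point under an orbit. An orbit of fibre degree $q$ over such a point has degree $p+q-n$.

By Lemma 7 and the Morse–Smale condition, the differentials and continuation maps preserve this filtration. The solutions that do not lower $p$ lie in a single critical fibre. Hence
$$E^1_{p,q}(\nu)=\bigoplus_{\operatorname{ind}z=p}o_z\otimes HF^I_q(\widehat F_z,H_\nu|_{\widehat F_z}),$$
where $o_z$ is the Morse orientation line. The map $E^1(\nu)\to E^1(\nu+1)$ is fibrewise continuation. The restrictions of the $H_\nu$ are cofinal in the system defining $\mathcal S_z$. Therefore
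$$\varinjlim_\nu E^1_{p,q}(\nu)=\bigoplus_{\operatorname{ind}z=p}o_z\otimes(\mathcal S_q)_z.\tag{10}$$

The differential $d^1$ counts solutions over gradient lines $\gamma$ of index difference one. Dividing by translation amounts to fixing the parametrization of $\gamma$. The kernel of $D^B$ is spanned by $\dot\gamma$, which lifts to $u_s\in\ker D_u$. So surjectivity of $D_u$ implies surjectivity of $D^v$, and we are counting the regular rigid solutions of (9).

The isomorphism $\det D_u\cong\det D^B\otimes\det D^v$ is compatible with gluing. With the usual tensor product signs, we obtain
$$d^1=\sum_\gamma n_\gamma\otimes\Phi_{\gamma,\nu}.$$
Here $n_\gamma$ is the Morse sign. The map $\Phi_{\gamma,\nu}$ is parallel transport followed by the continuation map of $s\mapsto H_\nu|_{\widehat F_{\gamma(s)}}$.

This homotopy is monotone. Indeed, by (5) its $s$-derivative is
$$dG(\widetilde{\dot\gamma})-d\phi(\dot\gamma)\le(c-1)|d\phi|^2\le0.$$
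Monotone continuation maps commute with the canonical maps to the direct limit. So on (10), the maps $\Phi_{\gamma,\nu}$ induce exactly the transport of $\mathcal S$.

Thus (10) is the Morse complex of $f$ with coefficients in $\mathcal S$. Its homology is $H_*(B;\mathcal S)$; see [O, §7.2]. Direct limits are exact, and all the filtrations have length $2n+1$. Hence the limit spectral sequence converges to $V^I$. Truncation maps are filtered chain maps, so they induce maps of spectral sequences. ∎

**Proof of Theorem 1.** Apply Proposition 9 to a cofinal sequence of profiles, and use (7). ∎

**Proof of Theorem 2.** Take a profile $h$ of slope $\lambda$, and put $h_\nu=h+\nu$ and $I=\mathbb R$. Then $\mathcal S=\mathcal S^\lambda$.

The equations and energy bounds do not depend on $\nu$. We may therefore use Hamiltonian data $(H+\nu,X_H,J)$ with one generic pair $(H,J)$. The continuation maps are then identities. So $V:=V^{\mathbb R}$ is the homology of the thin differential $\partial_0$ of $(H,J)$, and Proposition 9 gives the first spectral sequence.

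Define the weight of a capped orbit of any datum by closing its projected cap with a small disc. This is well defined because $\omega=\pi^*\beta$ on $\pi_2(E)$. A solution $u$ lowers weight by $\beta(A(u))$. So all thin counts preserve weight, and hence so does the first spectral sequence.

By negativity, all solutions counted by the full Floer differential $\partial$ lie in $M$. By monotonicity, they have energy at most $L$. Lemma 5 now gives
$$\partial=\partial_0+\partial_+,$$
where $\partial_+$ lowers weight by at least $\hbar$. The complex is finitely generated in each degree. The weight filtration therefore gives the second convergent spectral sequence. ∎

## 7. Proof of Corollary 3

**Part 1.** By exactness, the action of a capped orbit in a fibre is its Liouville action plus its weight. So $\mathcal S^I_z$ is a direct sum of free homotopy components of groups $SH^{I-w}(F_z)$, where $w$ runs over weights.

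The shift by $e\epsilon$ therefore vanishes on $\mathcal S^I$. By Theorem 1 it vanishes on $E^\infty$, so it lowers the filtration on $SH^I(E)$. A composite of $2n+1$ such shifts is zero. This proves the first claim.

Now let $E$ be negative and monotone, and assume $2\sigma<(1-3c)\hbar$. We prove the claim for $[a,b)$ by induction on $\lceil(b-a)/\sigma\rceil$. It is already known when $b-a\le2\sigma$.

Let $b-a>2\sigma$ and $x\in SH^{[a,b)}$. The image of $x$ in $SH^{[b-\sigma,b+\sigma)}$ vanishes, because the map factors through $SH^{[b-2\sigma,b)}$. By the long exact sequence, the image of $x$ in $SH^{[a,b+\sigma)}$ comes from some $x'\in SH^{[a,b-\sigma)}$. By induction, $x'$ dies in $SH^{[a+\sigma,b)}$. Hence $x$ dies in $SH^{[a+\sigma,b+\sigma)}$.

It follows that the maps $\varprojlim_aSH^{[a,b)}\to\varprojlim_aSH^{[a,b+\sigma)}$ vanish, so their direct limit is zero.

**Part 2.** We adapt a standard capacity argument; compare [BK]. Let $\beta(\pi_2B)\subset\rho\mathbb Z$ with $\rho>0$, so that $\hbar\ge\rho$. Put $b=(1-3c)\rho/3$ and $I=[-b,b)$, and assume $\sigma<b$.

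No sphere has area in $(0,\rho)$, and (4) confines solutions. So Floer homology in subintervals of $I$ is defined for all Hamiltonians that are affine at infinity with slope not a period. It is invariant under compactly supported deformations during which the endpoints of the window avoid the action spectrum [Vi].

Suppose the capacity exceeds $\sigma$. Then there is a function $K\le0$, compactly supported in $\operatorname{int}E$, that has no nonconstant contractible orbit of period at most 1 and satisfies $m:=-\min K>\sigma$. After scaling $K$ down, we may assume $\sigma<m<b$.

Choose $\lambda\in(\sigma,m)$ that is not a period. Choose a convex profile $h\ge0$ of slope $\lambda$ that vanishes on $\operatorname{supp}K$. Its orbits have actions in $[0,\lambda]+\rho\mathbb Z$.

*Step 1: for small $t_1>0$, the map $HF^I(t_1h)\to HF^I(h)$ is zero.*

Put $N=2n+4$. Choose $t_1<\dots<t_N=1$ such that no $t_j\lambda$ is a period and
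$$(t_{j+1}-t_j)\lambda>e\epsilon\qquad\text{for }2\le j\le N-2.$$
Add tiny constants to make the profiles $t_jh$ strictly increasing. Use Hamiltonian data for $j=1,N$, and split data for the other $j$.

Only orbits of weight zero have action in $I$. So on $E^1$, each of the $2n+1$ middle maps is a sum of components of
$$SH^{<t_j\lambda}(F)\to SH^{<t_{j+1}\lambda}(F),$$
and these maps vanish. Hence the composite of the middle maps is zero on homology.

By Proposition 6, we can replace the split data one at a time by Hamiltonian data without changing the total composite. All solutions in this window are thin, so Step 1 follows.

*Step 2: the contradiction.*

For $0\le\tau\le1$, the spectra of $\tau K+t_1h$ and $\tau K+h$ lie in $[0,m]+\rho\mathbb Z$, which avoids $\pm b$. By Step 1 and invariance, the map $HF^I(K+t_1h)\to HF^I(K+h)$ is zero.

Choose a regular value $a\in(\lambda,m)$ of $-K$, and put $I'=[a,b)$. The Hamiltonians $K+t_1h\le K+h$ agree near all orbits with action in $I'$. Perturb them identically there, keeping the inequality. The continuation chain map in the window $I'$ is then triangular with respect to action, with identity diagonal. So it is an isomorphism. Since continuation commutes with truncation, the map
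$$HF^I(K+t_1h)\to HF^{I'}(K+t_1h)\tag{11}$$
is zero.

Now replace $K$ by $\tau K$ and $a$ by $\tau a$, and decrease $\tau$. For small $t_1$, all contractible 1-periodic orbits are constant, and no action crosses an endpoint. So the map (11) is unchanged.

For small $\tau$ and $t_1$, the Hamiltonian is $C^2$-small on $M$, and its Floer homology is Morse homology. The map (11) then becomes
$$H_*(M,\partial M)\to H_*(M,\{K>-a\}).$$
This map is nonzero on the fundamental class, as one sees by restricting to local homology at a minimum point of $K$. This contradicts the vanishing of (11), so the capacity is at most $\sigma$.

Finally, finite capacity gives closed characteristics on almost every level of a thickened hypersurface [MaS]. Near a contact type hypersurface, the levels of the Liouville thickening have conjugate characteristic foliations. So the hypersurface itself carries a closed characteristic. ∎
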